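\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}

\title{A short proof of the Tracy--Widom null distribution\\ for stochastic block models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fit of a stochastic block model can be assessed through the extreme
eigenvalues of its standardized residual matrix. \citet{Lei16} proved that
these eigenvalues have Tracy--Widom limits under the null hypothesis. We give a
short proof of this theorem whose only input from random matrix theory is the
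Tracy--Widom law for matrices with independent entries. A second moment
calculation for a sum over self-avoiding paths replaces both eigenvector
delocalization and eigenvalue rigidity. The proof needs no extra assumption and
allows $o(n^{1/6})$ communities on $n$ nodes, slightly more than the original
theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the stochastic block model \citep{Holland83}, the $n$ nodes of a network
fall into $K$ communities, and edges appear independently with probabilities
determined by the communities of their endpoints. \citet{Lei16} proposed to
test a hypothesized value of $K$ by fitting the model, standardizing the
adjacency matrix with the fitted probabilities, and examining the extreme
eigenvalues. The main theorem of that paper, its Theorem~3.1, gives these
eigenvalues Tracy--Widom limits under the null hypothesis when
$K=O(n^{1/6-\tau})$ for some $\tau>0$. If the true probabilities are used
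instead, the entries are independent and the limit is a standard fact
\citep{EYY12,LeeYin14}. The content of the theorem is that estimation does not
disturb this limit, although it perturbs the matrix by much more than the
fluctuation scale $n^{-2/3}$.

In this paper, we prove that statement by elementary means
(Theorem~\ref{thm:null}). The proof has two ingredients. The first is a
deterministic inequality, which bounds the shift of an extreme eigenvalue by a
sum of $K$ quadratic forms of the resolvent at a single real point. The second
is an explicit approximate solution of the resolvent equation, which bounds
these quadratic forms. That solution is a sum of orthogonal random variables,
and so, up to grouping terms in pairs, are the two parts of its error. The only
probabilistic work is to add up variances.

The case $K=1$ is due to \citet{BickelSarkar16}. Their proof and that of
\citet{Lei16} expand in the eigenvectors of the ideal residual matrix, and both
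need two deep results in addition to the Tracy--Widom law. Isotropic
delocalization \citep{Isotropic14} shows that each eigenvector is nearly
orthogonal to the community indicators, and rigidity \citep{EYY12} counts the
eigenvalues near the edge. The delocalization theorem assumes positive
variances on the diagonal, so both papers must also argue that its proof
extends to networks without self-loops. Recently, \citet{HuChenZhu26} combined
Lei's perturbation argument with sharper norm bounds to reach $K=o(n^{1/6})$,
under a further balance condition on the communities. We borrow their
decomposition of the residual matrix and their Frobenius norm bound on its low
rank part. Our proof reaches the same range without the further condition, and
it involves no eigenvectors, no eigenvalue counting and no large deviation
inequality.

Both of our ingredients have precedents. The deterministic inequality is a
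relative perturbation bound of the kind used in numerical linear algebra
\citep{BarlowDemmel90,DemmelVeselic92}. \citet{BGM11} and \citet{KnowlesYin13}
used quadratic forms of the resolvent to show that extreme eigenvalues barely
move under weak perturbations of fixed rank, and our Lemma~\ref{lem:resolvent}
is a weak form of the isotropic semicircle law in the latter paper. What we add
is a direct proof of the weak form and the observation that it suffices. The
identity behind that proof is a self-avoiding version of the Chebyshev
recurrence for nonbacktracking walks [see \citet{Sodin07}]. Sums over
self-avoiding paths were used for estimation by \citet{Massoulie14} in block
models and by \citet{DHS20} in spiked matrix models.

\subsection*{Glossary}
The eigenvalues of an $n\times n$ symmetric matrix $X$ are
$\lambda_1(X)\ge\dots\ge\lambda_n(X)$. We write $\|X\|$ and $\|X\|_F$ for its
operator and Frobenius norms, $\diag(X)$ for its diagonal part, and
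$X\preceq Y$ when $Y-X$ is positive semidefinite. Vectors carry the Euclidean
norm. The symbol $\rightsquigarrow$ means convergence in distribution, and
$TW_1$ is the Tracy--Widom law of index one \citep{TracyWidom96}.

\section{Stochastic block models and the test statistic}
\label{sec:model}

We keep the setting and notation of \citet{Lei16}. Fix labels
$g\in\{1,\dots,K\}^n$ and a symmetric matrix $B\in(0,1)^{K\times K}$, and put
$P_{ij}=B_{g_ig_j}$ for all $i,j$. The adjacency matrix $A$ is symmetric with
zero diagonal, and the $A_{ij}$, $i<j$, are independent
$\operatorname{Bernoulli}(P_{ij})$ variables.

To test $H_0:K=K_0$, one first computes estimated labels
$\hat g\in\{1,\dots,K_0\}^n$. Let $\hat B_{kl}$ be the average of $A_{ij}$ over
all $i\ne j$ with $\hat g_i=k$ and $\hat g_j=l$, and put
$\hat P_{ij}=\hat B_{\hat g_i\hat g_j}$. With $\phi(p)=\sqrt{p(1-p)}$, the
ideal and the empirical residual matrices have zero diagonal and entries
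\begin{equation}
\label{eq:residuals}
\tilde A^*_{ij}=\frac{A_{ij}-P_{ij}}{\sqrt{n-1}\,\phi(P_{ij})},
\qquad
\tilde A_{ij}=\frac{A_{ij}-\hat P_{ij}}{\sqrt{n-1}\,\phi(\hat P_{ij})},
\qquad i\ne j.
\end{equation}
If an average is empty or a denominator vanishes, $\tilde A$ may be defined
arbitrarily. The test rejects when
\[
T_{n,K_0}=n^{2/3}\bigl(\|\tilde A\|-2\bigr)
\]
is at least $t(\alpha/2)$, the upper $\alpha/2$ quantile of $TW_1$.

\section{Asymptotic null distribution}
\label{sec:theory}

The parameters $K$, $g$ and $B$ may all depend on $n$. We impose the two
conditions of \citet{Lei16}, with constants $c_0,b>0$ that do not depend
on~$n$.
\begin{enumerate}
\item[(A1)] The size $n_k$ of each community $k$ is at least $c_0n/K$.
\item[(A2)] All entries of $B$ lie in $[b,1-b]$.
\end{enumerate}

\begin{definition}[Consistent labels]
The estimator $\hat g$ is consistent if, with probability tending to one, it
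equals $g$ up to a permutation of the labels.
\end{definition}

\begin{theorem}[Asymptotic null distribution]
\label{thm:null}
Suppose that \textup{(A1)} and \textup{(A2)} hold, that $K_0=K=o(n^{1/6})$, and
that $\hat g$ is consistent. Then
\begin{equation}
\label{eq:coupling}
\lambda_j(\tilde A)=\lambda_j(\tilde A^*)+O_P(K^2/n),\qquad j\in\{1,n\},
\end{equation}
and
\begin{equation}
\label{eq:limit}
n^{2/3}\bigl(\lambda_1(\tilde A)-2\bigr)\rightsquigarrow TW_1,
\qquad
n^{2/3}\bigl(-\lambda_n(\tilde A)-2\bigr)\rightsquigarrow TW_1.
\end{equation}
\end{theorem}

This contains Theorem~3.1 of \citet{Lei16}. The proof is in the Appendix, and
its idea is as follows. Write $W=\tilde A^*$. Up to an error of norm
$O_P(K^2/n)$, we have $\tilde A=W+\Delta$, where $\Delta$ is constant on blocks
and $\|\Delta\|=O_P(Kn^{-1/2})$. Weyl's inequality compares $\Delta$ with a
multiple of the identity, which loses too much. We compare it instead with a
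multiple of
\[
M=(1+\rho^2)I-\rho W,\qquad \rho=1-n^{-1/4}.
\]
This matrix is an affine function of $W$, and its smallest eigenvalue,
which corresponds to $\lambda_1(W)$, is of order $n^{-1/2}$. So if
$\pm\Delta\preceq\varepsilon M$ with $\varepsilon\le1$, then adding $\Delta$
moves $\lambda_1(W)$ by at most about $\varepsilon n^{-1/2}$. We can take
$\varepsilon$ of order $K\|\Delta\|$, and thus obtain \eqref{eq:coupling}, once
we know that $v^TM^{-1}v$ is of order one for a fixed unit vector $v$. For
this we solve $My\approx v$ by a sum over self-avoiding paths.

Since $\|\tilde A\|=\max\{\lambda_1(\tilde A),-\lambda_n(\tilde A)\}$, a union
bound recovers the level guarantee of \citet{Lei16}.

\begin{corollary}[Level of the test]
Under the assumptions of Theorem~\ref{thm:null},
$\limsup_n\Prob[T_{n,K_0}\ge t(\alpha/2)]\le\alpha$ for every
$\alpha\in(0,1)$.
\end{corollary}

\section{Discussion}
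\label{sec:discussion}

The proof is short because it never looks at the spectrum on the scale
$n^{-2/3}$ of the conclusion. It works at distance $n^{-1/2}$ from the edge,
where second moments still control the resolvent, and the remaining precision
comes from the small factor $\varepsilon$. There is a price. For fixed $K$, we
bound the effect of $\Delta$ by $O_P(n^{-1})$, whereas the argument of
\citet{Lei16} gives nearly $n^{-5/4}$. This does not affect the final result,
since both proofs incur an error bound of order at least $K^2/n$ from
estimating the variances.

The Tracy--Widom law for independent entries is itself deep, and the proof we
cite for it relies on local laws. Like the earlier proofs, ours needs it to
identify the limit. It says nothing about the effect of estimation: in proving
\eqref{eq:coupling} we use only its consequence that $\lambda_1(W)$ and
$-\lambda_n(W)$ equal $2+o_P(n^{-1/2})$. We do not claim that $n^{1/6}$ is the
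largest possible growth rate for $K$.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{theorem}{0}

\subsection*{Additional notation}
Put $s=1/(n-1)$. Throughout, $W$ is an $n\times n$ symmetric matrix with zero
diagonal whose entries $W_{ij}$, $i<j$, are independent and satisfy
\begin{equation}
\label{eq:wigner}
\E W_{ij}=0,\qquad \E W_{ij}^2=s,\qquad W_{ij}^2\le\kappa s
\end{equation}
for a constant $\kappa\ge1$. These conditions hold for $\tilde A^*$ by (A2),
and they are preserved when $W$ is replaced by $-W$. The letter $C$ stands for
constants that depend only on $\kappa$, $b$ and $c_0$. Let
\[
\rho=1-n^{-1/4},\qquad M=(1+\rho^2)I-\rho W,\qquad
\Omega=\bigl\{|\lambda_1(W)-2|\le\tfrac12n^{-1/2}\bigr\}.
\]
The smallest eigenvalue of $M$ is $\mu=n^{-1/2}+\rho(2-\lambda_1(W))$, so
\begin{equation}
\label{eq:mu}
\tfrac12n^{-1/2}\le\mu\le\tfrac32n^{-1/2}\qquad\text{on }\Omega.
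\end{equation}

\subsection{Results on random matrices}

The following theorem is the only random matrix result that we quote.

\begin{theorem}[Edge universality; \citealp{LeeYin14}]
\label{thm:tw}
Let $H$ be an $n\times n$ real symmetric matrix with zero diagonal. Suppose
that its entries above the diagonal are independent, have mean zero and
variance $1/n$, and are bounded in absolute value by a constant times
$n^{-1/2}$. Then $n^{2/3}(\lambda_1(H)-2)\rightsquigarrow TW_1$.
\end{theorem}

This is a special case of Theorem~3.7 in the arXiv version of
\citet{LeeYin14}, which lets the laws of the entries depend on $i$, $j$ and $n$
and bounds the diagonal variances only from above. Taking
$H=\pm(1-1/n)^{1/2}W$ gives
\begin{equation}
\label{eq:tw}
n^{2/3}\bigl(\lambda_1(W)-2\bigr)\rightsquigarrow TW_1,\qquad
n^{2/3}\bigl(-\lambda_n(W)-2\bigr)\rightsquigarrow TW_1.
\end{equation}
In particular, $\Prob(\Omega)\to1$ and $\|W\|=O_P(1)$.

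\begin{lemma}[Resolvent in a fixed direction]
\label{lem:resolvent}
For every deterministic unit vector $v$, we have
$\E[\mathbf 1_\Omega\,v^TM^{-1}v]\le C$.
\end{lemma}

\begin{proof}
\emph{An approximate solution of $My=v$.}
A \emph{path} is a sequence $\gamma=(i_0,\dots,i_k)$ of distinct nodes, with
length $|\gamma|=k\ge0$. A \emph{loop} at $i$ is a sequence
$c=(i,j_1,\dots,j_\ell,i)$ with $\ell\ge1$ and $i,j_1,\dots,j_\ell$ distinct.
Give them the weights
\[
w(\gamma)=\rho^kW_{i_0i_1}\cdots W_{i_{k-1}i_k}v_{i_k},\qquad
h(c)=\rho^{\ell+1}W_{ij_1}W_{j_1j_2}\cdots W_{j_\ell i},
\]
and define $y_i=\sum_{\gamma\text{ from }i}w(\gamma)$.

Then $\rho(Wy)_i$ is a sum over walks that take one step away from $i$ and then
follow a path. The walks that never return to $i$ are the paths from $i$ of
positive length, and they contribute $y_i-v_i$. Every other walk returns
exactly once, and splits there into a loop $c$ at $i$ and a path $\gamma$ from
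$i$ that share only the node $i$. Summing over all such pairs,
\[
\rho(Wy)_i=y_i-v_i+\sum_{(c,\gamma)}h(c)w(\gamma).
\]
Now $\E h(c)=\rho^2s$ if $\ell=1$, and $\E h(c)=0$ otherwise. Each $\gamma$ is
paired with $n-1-|\gamma|$ loops having $\ell=1$, whose means add up to
$\rho^2(1-s|\gamma|)$. The last sum therefore equals $\rho^2y_i+r_i'-r_i''$,
where
\[
r_i'=\sum_{(c,\gamma)}\bigl[h(c)-\E h(c)\bigr]w(\gamma),\qquad
r_i''=\rho^2s\sum_{\gamma\text{ from }i}|\gamma|\,w(\gamma).
\]
In other words, $v=My+r$ with $r=r'-r''$. By \eqref{eq:mu}, on $\Omega$,
\begin{equation}
\label{eq:quadratic}
v^TM^{-1}v=v^Ty+r^Ty+r^TM^{-1}r\le|v^Ty|+\|r\|\|y\|+2n^{1/2}\|r\|^2.
\end{equation}

\emph{Second moments.}
Every term of $y_i$, $r_i'$ or $r_i''$ is a constant times a product
$\prod_{e\in S}\psi_e(W_e)$ of independent mean zero factors, indexed by a set
$S$ of undirected edges. Here $\psi_e(x)$ is $x$ or $x^2-s$. Terms with
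different edge sets are orthogonal in $L^2$. So if no edge set occurs more than
twice in a sum of such terms $X_a$, then
\begin{equation}
\label{eq:orthogonal}
\E\Bigl(\sum_aX_a\Bigr)^2\le2\sum_a\E X_a^2.
\end{equation}

Let $L=\sum_{k\ge0}\rho^{2k}\le n^{1/4}$. We have
$\E w(\gamma)^2=(\rho^2s)^kv_{i_k}^2$, and at most $(n-1)^k=s^{-k}$ paths of
length $k$ end at a given node. Likewise
$\var h(c)\le\kappa(\rho^2s)^{\ell+1}$, and at most $s^{-\ell}$ loops at $i$
have a given value of $\ell$. Hence
\begin{equation}
\label{eq:counts}
\sum_{|\gamma|=k}\E w(\gamma)^2\le\rho^{2k},\qquad
\sum_{c\text{ at }i}\var h(c)\le\kappa sL.
\end{equation}
A path from $i$ is determined by its edge set, and $sk\le1$ for $k\le n-1$.
Thus
\[
\E\|y\|^2\le L,\qquad
\E\|r''\|^2\le\sum_{k=0}^{n-1}(sk)^2\rho^{2k}
\le s\sum_{k\ge0}k\rho^{2k}\le sL^2.
\]
In $r_i'$, an edge set $S$ comes from at most two pairs $(c,\gamma)$. Indeed,
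if $S$ contains a cycle, then $c$ runs around this unique cycle in one of two
directions. If not, then $c$ goes back and forth along one of the at most two
edges of $S$ at $i$. In both cases the remaining edges determine $\gamma$.
Since $h(c)$ and $w(\gamma)$ are independent, \eqref{eq:orthogonal} and
\eqref{eq:counts} give
\[
\E\|r'\|^2\le2\kappa sL^2.
\]
Finally, $v^Ty-1=\sum_{|\gamma|\ge1}v_{i_0}w(\gamma)$, and here each edge set
comes from one path and its reversal. At most $s^{1-k}$ paths of length
$k\ge1$ lead from a given node to another, so
\[
\E(v^Ty-1)^2\le2\sum_{k\ge1}\sum_{i,j}s^{1-k}(\rho^2s)^kv_i^2v_j^2\le2sL.
\]

Since $L\le n^{1/4}$, we have shown that $\E|v^Ty|\le C$,
$\E\|y\|^2\le n^{1/4}$ and $\E\|r\|^2\le Cn^{-1/2}$. By the Cauchy--Schwarz
inequality, the right side of \eqref{eq:quadratic} has expectation at most~$C$.
\end{proof}

\begin{lemma}[Low rank perturbations]
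\label{lem:perturb}
Let $\Pi$ be a deterministic orthogonal projection of rank $K$. Let $\Delta$ be
a random symmetric matrix, which may depend on $W$, such that
$\Delta=\Pi\Delta\Pi$ and $K\|\Delta\|=o_P(1)$. Then
\[
|\lambda_j(W+\Delta)-\lambda_j(W)|\le\|\Delta\|\,O_P(Kn^{-1/2}),
\qquad j\in\{1,n\}.
\]
\end{lemma}

\begin{proof}
Let $Z=\tr(\Pi M^{-1})$ on $\Omega$, and $Z=0$ elsewhere. Summing
Lemma~\ref{lem:resolvent} over an orthonormal basis of the range of $\Pi$ gives
$\E Z\le CK$. As $Z\ge0$, it follows that $Z=O_P(K)$ and
$\varepsilon:=\|\Delta\|Z=o_P(1)$.

Work on the event $\Omega\cap\{\varepsilon\le1\}$, whose probability tends to
one. The matrix $M^{-1/2}\Pi M^{-1/2}$ is positive semidefinite with trace $Z$,
so $\Pi\preceq ZM$. Thus $\pm\Delta\preceq\|\Delta\|\Pi\preceq\varepsilon M$,
that is,
\[
W-\varepsilon M\preceq W+\Delta\preceq W+\varepsilon M.
\]
The two outer matrices are increasing affine functions of $W$, because
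$\varepsilon\rho<1$. Their largest eigenvalues are therefore
$\lambda_1(W)-\varepsilon\mu$ and $\lambda_1(W)+\varepsilon\mu$. By
\eqref{eq:mu}, $\varepsilon\mu\le\frac32n^{-1/2}Z\|\Delta\|$, which proves the
case $j=1$. For $j=n$, apply this case to $-W$ and $-\Delta$.
\end{proof}

\subsection{Proof of the null distribution}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Permuting the labels does not change $\tilde A$. By consistency, using $g$ in
place of $\hat g$ alters $\tilde A$ only on an event of vanishing probability.
We therefore compute $\hat B$, $\hat P$ and $\tilde A$ from $g$. No
conditioning is involved, so $W=\tilde A^*$ still has independent entries
satisfying \eqref{eq:wigner}.

For large $n$ all $n_k\ge2$, and $\hat B_{kl}$ is the mean of at least
$n_kn_l/4$ independent $\operatorname{Bernoulli}(B_{kl})$ variables. Hence
$\E(\hat B_{kl}-B_{kl})^2\le1/(n_kn_l)$. Summing over the entries, and using
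(A1) and Markov's inequality, we get
\begin{equation}
\label{eq:estimation}
\|\hat P-P\|_F=O_P(K),\qquad \|\hat B-B\|_F=O_P(K^2/n).
\end{equation}
In particular, all entries of $\hat B$ lie in $[b/2,1-b/2]$ with probability
tending to one. On that event define, for all $i,j,k,l$,
\[
\Delta_{ij}=\frac{P_{ij}-\hat P_{ij}}{\sqrt{n-1}\,\phi(\hat P_{ij})},\qquad
f_{kl}=\frac{\phi(B_{kl})}{\phi(\hat B_{kl})}-1,\qquad
F_{ij}=f_{g_ig_j}W_{ij},
\]
and let these matrices be zero elsewhere. On the same event,
\eqref{eq:residuals} gives
\begin{equation}
\label{eq:decomposition}
\tilde A=W+\Delta+F-\diag(\Delta).
\end{equation}

The last two terms are small in norm. Since $\phi$ is Lipschitz and bounded
away from zero on $[b/2,1-b/2]$, both $\|f\|_F$ and $\|\diag(\Delta)\|$ are at
most $C\|\hat B-B\|_F$. For a unit vector $x$, let $x^{(k)}$ agree with $x$ on
community $k$ and vanish elsewhere. By the Cauchy--Schwarz inequality,
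\[
|x^TFx|=\Bigl|\sum_{k,l}f_{kl}\,(x^{(k)})^TWx^{(l)}\Bigr|
\le\|W\|\sum_{k,l}|f_{kl}|\,\|x^{(k)}\|\,\|x^{(l)}\|\le\|W\|\,\|f\|_F.
\]
So $\|F-\diag(\Delta)\|=O_P(K^2/n)$ by \eqref{eq:estimation}.

The matrix $\Delta$ is constant on blocks. Thus $\Delta=\Pi\Delta\Pi$, where
$\Pi$ is the rank $K$ projection onto the vectors that are constant on each
community. Also
$\|\Delta\|\le\|\Delta\|_F\le Cn^{-1/2}\|\hat P-P\|_F=O_P(Kn^{-1/2})$, so
$K\|\Delta\|=o_P(1)$. Lemma~\ref{lem:perturb} now gives
\[
\lambda_j(W+\Delta)=\lambda_j(W)+O_P(K^2/n),\qquad j\in\{1,n\}.
\]
Weyl's inequality applied to \eqref{eq:decomposition} yields
\eqref{eq:coupling}. Finally, $K^2/n=o(n^{-2/3})$, so \eqref{eq:limit} follows
from \eqref{eq:coupling} and \eqref{eq:tw}.
\end{proof}

\end{document}
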